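\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Sy}{\mathbb S}
\newcommand{\Cc}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Minimax Rates for Sum-of-Squares Inclusion Probabilities\\ without Positivity or Curvature Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Poisson quasi-likelihood fit of inclusion probabilities by a positive semidefinite quadratic form in $m$ functions. With $N\ge m$ effectively independent events, its squared Hellinger error per event is at most a constant times the sum of the best approximation error and $\min\{m^2/N,\sqrt{m/N}\}$. The bound has no logarithm, needs no penalty, holds for every dictionary and covariate law, and is minimax optimal for all $N\ge m$. It removes the boundedness, positivity and curvature conditions of Schneider (2026), and it tends to zero even when parameters far outnumber events. Geometric absolute regularity costs one logarithm, which cannot be avoided in general, and geometric strong mixing costs at most three. The same argument shows that maximum likelihood over mixtures of $m$ arbitrary densities attains the rate $m/n$.
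\end{abstract}

\section{Introduction}

Panels of defaults, claims or species sightings report which items of a changing cross-section experience an event. Schneider (2026) models the probability of the event as a quadratic form $\phi^\top U\phi$ in a dictionary $\phi$ of $m$ functions, with $U$ positive semidefinite, and fits $U$ by Poisson quasi-likelihood. The main finite-sample result of that paper, its Theorem~4.1, assumes a bounded dictionary, a target curve bounded away from zero at the events, and a nonsingular Hessian. Its concentration bound requires a number of periods of order at least $m^4$, and its mean-squared error is controlled only on the event of localization. The paper reports that positivity is strained in its application and that the Hessian is singular for its best dictionaries.

One would like three things from a guarantee for this estimator. (G1) It concerns the fit itself and restricts neither the dictionary nor the law of the covariates. (G2) It has the best possible order for every ratio of dictionary size to sample size. (G3) It allows misspecification and dependence. We give such a guarantee for the fitted probability, which remains identified when the matrix is not.

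We make three contributions. First, an oracle inequality. For a sample made of independent clusters with arbitrary dependence inside each, the estimation error per event is of order
\begin{equation}\label{rate}
\min\big\{m^2/N,\ \sqrt{m/N}\big\},\qquad N\ge m,
\end{equation}
with exponential tails (Theorem~\ref{main}). Here $N$ is the expected number of events divided by the cluster size. The second branch is due to the cone alone. It makes the unpenalized fit consistent as soon as $N/m\to\infty$, although the model has about $m^2/2$ parameters.

Second, optimality. No estimator improves on~\eqref{rate} by more than a constant, on either side of the elbow at $N=m^3$ (Theorem~\ref{lower}).

Third, serial dependence. The bound persists under mixing with logarithmic losses, and ergodicity suffices for consistency (Theorem~\ref{serial}). Under geometric absolute regularity the rate $m^2\log T/T$ in $T$ periods is exact for large $T$.

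Two ideas carry the proofs. One is a bound, free of logarithms and valid for every design, on the local Gaussian width of saturating functions of linear forms (Lemma~\ref{sat}). The other is that a saturating function of $\phi^\top U\phi$ is an exact Gaussian average of functions with only $m$ parameters (Lemma~\ref{width}).

Section~\ref{setting} describes the estimand and the estimator, Section~\ref{theory} states the results, and Section~\ref{concl} lists what remains open. Appendix~\ref{proofs} contains the proofs.

\subsection{Related literature}

The positive semidefinite model is due to Marteau-Ferey, Bach and Rudi (2020). The panel setting, the estimator and the composition-averaged margin are those of Schneider (2026).

Likelihood estimators over convex classes can be analyzed through bounded test functions, as in van de Geer (1993). Baraud and Birg\'e (2018), following an observation of W.~Su, show that they are $\rho$-estimators, and obtain Hellinger oracle inequalities with a logarithmic factor. Our Lemma~\ref{basic} is a Poisson version of this device. Baraud and Chen (2020) treat regression in exponential families by $\rho$-estimation, again up to logarithms. The closest sharp result is that of Compton, Lugosi, Mourtada, Qian and Zhivotovskiy (2026). They bound the local Hellinger entropy of mixtures of $m$ arbitrary densities and reach the rate $m/n$ with a Birg\'e--Le Cam tournament. Their volume argument counts dimensions, which for the cone gives $m^2/n$. We obtain the rate without logarithms for the likelihood estimator itself, and improve its order on the cone whenever $n\ll m^3$. They also give optimal Kullback--Leibler bounds for other estimators, a loss we do not treat.

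The two branches of~\eqref{rate} have counterparts in the learning of quantum states under logarithmic loss. There, sequential algorithms achieve excess risks of order $\sqrt{m\log m/n}$ (Lin, Hsu and Li, 2021) and $m^2\log(m+n)/n$ (Tseng, Chen, Xiao and Li, 2023). These bounds are for a stronger loss, carry logarithms and concern other estimators. The elbow resembles that of convex aggregation (Tsybakov, 2003).

We use the offset complexities of Liang, Rakhlin and Sridharan (2015). The proof of Lemma~\ref{sat} combines the subsampling identity for leverage scores of Cohen et al.\ (2015) with a PAC-Bayesian change of measure (Catoni, 2007). Replacing a matrix by a Gaussian vector with that covariance goes back to Goemans and Williamson (1995). Random perturbations of the identity, as in our lower bound, are standard in tomography (Haah et al., 2017).

\section{What is estimated}\label{setting}

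\subsection{Data and estimand}

Period $t\in\{0,\dots,T-1\}$ contains $n_t$ items, with covariates $z_{t,i}$ in a standard Borel space $\mathcal Z$ and event indicators $y_{t,i}\in\{0,1\}$. The item and event measures are
\[
\hat\mu=\frac1T\sum_{t,i}\delta_{z_{t,i}},\qquad
\hat\nu=\frac1T\sum_{t,i}y_{t,i}\,\delta_{z_{t,i}},\qquad
\mu=\E\hat\mu,\qquad \nu=\E\hat\nu .
\]
We take $\mu$ finite and write $\mu f=\int f\,d\mu$. The estimand is the composition-averaged margin $\bar p=d\nu/d\mu$, and $s=\nu1$ is the expected number of events per period. Errors are measured by
\[
h^2(f,g)=\mu\big(\sqrt f-\sqrt g\big)^2 .
\]
Let $\omega\in(0,1]$ be a known bound on $\bar p$. The choice $\omega=1$ is always available, and a smaller one sharpens the results for rare events.

\subsection{The estimator}

Let $\phi:\mathcal Z\to\R^m$ be any measurable map and $\ell_U=\phi^\top U\phi$. Let $\Cc$ be a convex subset of the positive semidefinite cone $\Sy^m_+$ whose linear span has dimension $d\ge1$. For the whole cone $d=m(m+1)/2$, and for diagonal matrices $d=m$. Given $\lambda\ge0$ and $G\in\Sy_+^m$, the fit $\hat U$ is any measurable minimizer over $\Cc$ of
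\begin{equation}\label{fit}
R_T(U)=\hat\mu\,\ell_U-\hat\nu\log\ell_U+\lambda\tr(GU).
\end{equation}
We put $\hat\ell=\ell_{\hat U}$ and report the probability $\hat p=\min(\hat\ell,\omega)$.

Events at which $\phi=0$ add the same infinite term for every $U$ and are dropped from the logarithmic sum. A minimizer over the whole cone then always exists. Indeed, with $\hat\Sigma=\hat\mu(\phi\phi^\top)$, the objective depends only on the compression of $U$ to the range of $\hat\Sigma+\lambda G$, and there it is proper, lower semicontinuous and coercive. For other sets $\Cc$ we assume that a minimizer of finite value exists almost surely. Uniqueness is never needed.

\section{Statistical properties}\label{theory}

The letters $C$ and $c$ denote positive absolute constants whose values may change.

\subsection{Independent clusters}

Dependence enters through one number $\kappa\ge1$.
\begin{enumerate}
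\item[(D)] The sample is the union of a fixed number of independent clusters of items. Each cluster has at most $\kappa$ events and at most $\kappa/\omega$ items.
\end{enumerate}
The clusters need not be identically distributed. Independent periods with at most $\bar n$ items and $\bar s$ events satisfy (D) with $\kappa=\max(\bar s,\omega\bar n)$. Independent items give $\kappa=1$. So do indicators that are independent given all covariates, if we condition on the covariates, in which case $\mu=\hat\mu$. Define
\begin{equation}\label{eps}
N=\frac{sT}{\kappa},\qquad
\varepsilon=\frac\kappa T\min\big\{d,\ m+\sqrt{mN}\big\},\qquad
\varepsilon(x)=\varepsilon+\frac{\kappa x}T .
\end{equation}
On the whole cone and for $N\ge m$, the ratio $\varepsilon/s$ has the order~\eqref{rate}. With $\chi(u)=(1-\sqrt u)(3-\sqrt u)$, let
\[
\mathcal A(U)=\hat\mu(\ell_U-\bar p)+\hat\nu\,\chi(\ell_U/\bar p)+\lambda\tr(GU).
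\]
If $\ell_U=\bar p$, this is just $\lambda\tr(GU)$.

\begin{theorem}[Distribution-free guarantees]\label{main}
Let (D) hold and $x>0$.
\begin{enumerate}
\item\label{m1} \emph{Oracle inequality.}
\[
\E\,h^2(\hat p,\bar p)\le\inf_{U\in\Cc}\big\{12\,h^2(\ell_U,\bar p)+6\lambda\tr(GU)\big\}+C\varepsilon .
\]
\item\label{m2} \emph{Concentration.} For every $U_0\in\Cc$, with probability at least $1-e^{-x}$,
\[
h^2(\hat p,\bar p)\le6\,\mathcal A(U_0)+C\varepsilon(x).
\]
\item\label{m3} \emph{Misspecified target.} Let $\Sigma=\mu(\phi\phi^\top)$ be finite, and let $U_\star$ minimize the population risk $\mu\ell_U-\nu\log\ell_U+\lambda\tr(GU)$ over $\Cc$ with a finite value. Put $\ell_\star=\ell_{U_\star}$ and
\[
\Delta(U)=\nu\,\frac{(\ell_U-\ell_\star)^2}{\ell_\star(\ell_U+\ell_\star)} .
\]
Then, with probability at least $1-e^{-x}$,
\begin{equation}\label{target}
\tfrac78\,\Delta(\hat U)\le\langle\Sigma-\hat\Sigma,\hat U-U_\star\rangle+C\varepsilon(x).
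\end{equation}
This part uses only the bound on the number of events per cluster.
\end{enumerate}
\end{theorem}

Parts~\ref{m1} and~\ref{m2} allow an unbounded and redundant dictionary, margins that vanish, and a singular fit. The approximation term $\inf_Uh^2(\ell_U,\bar p)$ is at most the Kullback--Leibler dictionary gap of Schneider (2026), and it can be small when that gap is infinite. Squared errors are covered too, since $\mu(\hat p-\bar p)^2\le4\omega h^2(\hat p,\bar p)$. For independent periods with $\bar s$ and $\omega\bar n$ of order $s$, the number $N$ is of order $T$ however rare the event.

The Gram term in~\eqref{target} vanishes when we condition on the covariates. In general it cannot be dropped. Take $m=1$, $\lambda=0$, one item per period and $y\equiv1$, and let $\phi^2$ equal $T^3$ with probability $T^{-2}$ and $1$ otherwise. Then $U_\star$ is of order $1/T$, while $\hat U=1$ with probability at least $1-1/T$. The next result controls this term with and without curvature.

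\begin{corollary}[The target curve and matrix]\label{cortarget}
Work on the event~\eqref{target}, and write $\zeta$ for its last term.
\begin{enumerate}
\item\label{c1} \emph{Without curvature.} Let $\Cc=\Sy^m_+$. If $\pm(\hat\Sigma-\Sigma)\preceq\iota(\Sigma+\lambda G)$ for some $\iota\le1/2$, then $\frac78\Delta(\hat U)\le\iota(2\hat\nu1+s)+\zeta$.
\item\label{c2} \emph{With curvature.} Suppose that $|\phi|^2\le L\ell_\star$ $\nu$-a.e.\ and that $\nu(\ell_A/\ell_\star)^2\ge\alpha\|A\|_F^2$ for all symmetric $A$. If $\|\hat\Sigma-\Sigma\|_F\le\alpha/(8L)$ and $\zeta\le\alpha/(8L^2)$, then
\[
\|\hat U-U_\star\|_F^2\le C\big(\|\hat\Sigma-\Sigma\|_F^2/\alpha^2+\zeta/\alpha\big).
\]
\end{enumerate}
\end{corollary}

The hypotheses on $L$ and $\alpha$ follow from those of Theorem~4.1 of Schneider (2026), whose Hessian bound is $H=\bar sL^2$. For independent periods and a fixed confidence level, the condition on $\zeta$ holds once $T\gtrsim dH/\alpha$. It replaces the requirement $T\gtrsim(H/\alpha)^2\log d$ for the empirical Hessian. The new threshold is the smaller one, because the trace of the Hessian lies between $\alpha d$ and $H$.

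For densities the linear part of the loss is constant, and no truncation is needed.

\begin{corollary}[Maximum likelihood for densities]\label{cordens}
Let $n$ independent observations have an arbitrary density $p$ with respect to a $\sigma$-finite measure $\mu$. Suppose that $\ell_U$ is a density for every $U\in\Cc$. Every maximum likelihood estimator $\hat\ell$ over this class satisfies
\[
\E\,h^2(\hat\ell,p)\le\tfrac{16}7\inf_{U\in\Cc}h^2(\ell_U,p)+C\min\big\{d/n,\ \sqrt{m/n}\big\}.
\]
For mixtures of $m$ arbitrary densities $p_1,\dots,p_m$, take $\phi_j=\sqrt{p_j}$ and diagonal $U$. The last term is then at most $Cm/n$.
\end{corollary}

\subsection{Serial dependence}

Write $\alpha_{\rm mix}(k)$ and $\beta_{\rm mix}(k)$ for the coefficients of strong mixing and of absolute regularity of the sequence of periods.

\begin{theorem}[Dependent periods]\label{serial}
Let the periods be strictly stationary. In parts~\ref{s1} and~\ref{s2}, let each period have at most $\kappa$ events and $\kappa/\omega$ items.
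\begin{enumerate}
\item\label{s1} \emph{Absolute regularity.} For every integer $b\in[1,T]$, Theorem~\ref{main} holds with $b\kappa$ in place of $\kappa$ in~\eqref{eps}. The failure probabilities increase by $C(T/b)\beta_{\rm mix}(b)$, and the bound on the expectation by $\kappa$ times this amount.
\item\label{s2} \emph{Strong mixing.} Let $\alpha_{\rm mix}(k)\le e^{-2c_0k}$ and $T\ge3$. Theorem~\ref{main} holds with $\kappa\log^3(mT)$ in place of $\kappa$ in~\eqref{eps}, and with $C$ depending on $c_0$. In its parts~\ref{m2} and~\ref{m3}, $d$ and $m$ are further replaced by $d+x$ and $m+x$ in the minimum in~\eqref{eps}.
\item\label{s3} \emph{Ergodicity.} If the periods are ergodic, then almost surely
\[
\limsup_{T\to\infty}h^2(\hat p,\bar p)\le\inf_{U\in\Cc}\big\{12\,h^2(\ell_U,\bar p)+6\lambda\tr(GU)\big\}.
\]
If also $\Cc=\Sy^m_+$ and $\Sigma$, $U_\star$ are as in Theorem~\ref{main}\ref{m3}, then $\Delta(\hat U)\to0$ almost surely.
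\end{enumerate}
\end{theorem}

\subsection{Lower bounds}

\begin{theorem}[Optimality]\label{lower}
Let $m\ge2$, $\mathcal Z=\{-1,0,1\}^m$, $\phi(z)=z$ and $\omega=1$. In each part there is a finite family of laws, with a common $\mu$ and with $\bar p\in\{\ell_U:U\in\Sy^m_+\}$, on which every estimator $\tilde p$ obeys the stated bound.
\begin{enumerate}
\item\label{l1} \emph{Independent periods.} Let $T\ge1$, let the integer $\kappa$ divide $\bar n$, and let $0<s\le\bar n/2$. The laws have i.i.d.\ periods with $\bar n$ items and $s$ expected events, they satisfy (D), and
\[
\max\E\,h^2(\tilde p,\bar p)\ge c\,s\min\big\{m^2/N,\ \sqrt{m/N},\ 1\big\}.
\]
\item\label{l2} \emph{Geometric mixing.} Let $T\ge\max(m^6,C)$. The laws are stationary with one item per period and $\beta_{\rm mix}(k)\le e^{-k}$, and
\[
\max\E\,h^2(\tilde p,\bar p)\ge c\,m^2\log T/T .
\]
\end{enumerate}
\end{theorem}

Part~\ref{l1} matches Theorem~\ref{main}\ref{m1} in $m$, $T$, $s$ and $\kappa$ whenever $N\ge m$. For $N<m$ it says that no estimator beats $\tilde p=0$ by more than a constant. Part~\ref{l2} matches Theorem~\ref{serial}\ref{s1} with $b=\lceil2\log T\rceil$.

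\section{Conclusion}\label{concl}

For independent clusters, the unpenalized identity-link fit is minimax optimal up to constants over all dictionaries, throughout the range in which estimation is possible. Positivity and curvature matter for recovering the matrix, but the fitted probability needs neither.

Several questions are left open. Under geometric strong mixing we lose three logarithms in the parametric branch and have shown only one to be necessary. We do not know the exact logarithmic factor in the square-root branch under mixing. For merely summable strong mixing we prove consistency but no rate, so the localized mean-squared-error bound of Schneider (2026) is not superseded there. The log link and the limit distributions are outside our results, and the constants are not optimized.

\appendix
\section{Proofs}\label{proofs}

\subsection{Cited results}

Throughout, $\gamma$ is a standard Gaussian vector. Every supremum below is that of a continuous function over a separable set. It is therefore measurable, and inequalities for finite index sets pass to it by monotone convergence.

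\begin{enumerate}
\item[(T1)] \emph{Comparison} (Sudakov--Fernique; Adler and Taylor, 2007, Theorem~2.2.3). If centered Gaussian processes satisfy $\E(X_i-X_j)^2\le\E(Y_i-Y_j)^2$ for all $i,j$, then $\E\sup_i(X_i-b_i)\le\E\sup_i(Y_i-b_i)$ for all real $b_i$.

\item[(T2)] \emph{Exponential moments.} For vectors $v_i$ and real $b_i$,
\[
\E\exp\sup_i\{\gamma\cdot v_i-\tfrac12|v_i|^2-b_i\}\le\exp\E\sup_i\{\gamma\cdot v_i-b_i\}.
\]
For $b_i=0$ this is in Vitale (1996). In general, Bobkov and G\"otze (1999) give $\E e^{Q\varphi(\gamma)}\le e^{\E\varphi(\gamma)}$ for $Q\varphi(x)=\inf_y\{\varphi(y)+\frac12|x-y|^2\}$. For $\varphi(y)=\max_i\{y\cdot v_i-b_i\}$ one has $Q\varphi(x)\ge\max_i\{x\cdot v_i-\frac12|v_i|^2-b_i\}$.

\item[(T3)] \emph{Halfspaces.} For $x_1,\dots,x_n\in\R^d$ and $b_j\in[-\infty,\infty]$, the sets $\{j:\theta\cdot x_j>b_j\}$, $\theta\in\R^d$, have VC dimension at most $d$. Dudley's entropy bound gives $\E\sup_\theta\sum_j\gamma_j\one\{\theta\cdot x_j>b_j\}\le C\sqrt{dn}$ (Vershynin, 2018, Chapter~8).

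\item[(T4)] \emph{Coupling} (Berbee, 1979). Any $n$ blocks of periods separated by gaps of at least $b$ can be coupled to independent blocks with the same marginal laws, with total disagreement probability at most $(n-1)\beta_{\rm mix}(b)$.

\item[(T5)] \emph{Bernstein's inequality} (Merlev\`ede, Peligrad and Rio, 2009, Theorem~2). Let $X_t$ be stationary and centered, with $|X_t|\le B$ and $\alpha_{\rm mix}(k)\le e^{-2c_0k}$. Put $v^2=\Var X_0+2\sum_{k\ge1}|{\rm Cov}(X_0,X_k)|$. For $T\ge2$ and some $c_1>0$ depending only on $c_0$,
\[
\mathbb P\Big(\Big|\sum_{t<T}X_t\Big|\ge u\Big)\le\exp\Big(-\frac{c_1u^2}{Tv^2+B^2+uB\log^2T}\Big).
\]

\item[(T6)] \emph{Brackets} (Braverman et al., 2019; Haghtalab, Roughgarden and Shetty, 2020; sharpened by Dutta, Ghosh and Moran, 2021). For every probability $P$ on $\R^d$ and $\epsilon\in(0,1)$, there are at most $(2d/\epsilon)^{Cd}$ pairs of sets $B^-\subseteq B^+$ with $P(B^+\setminus B^-)\le\epsilon$ such that every halfspace lies between the two sets of some pair.
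\end{enumerate}

\subsection{Auxiliary results}

\begin{lemma}[Saturating linear forms]\label{sat}
Let $x_1,\dots,x_n\in\R^d$, and let $F_j:\R\to[-1,1]$ be nondecreasing and $1$-Lipschitz with $F_j(0)=0$. Put $F(\theta)=(F_j(\theta\cdot x_j))_{j\le n}$ and $\rho(\theta)=\sum_j\min\{(\theta\cdot x_j)^2,1\}$. For $0<\beta\le1$,
\[
\E\sup_{\theta\in\R^d}\{\gamma\cdot F(\theta)-\beta\rho(\theta)\}\le Cd/\beta .
\]
\end{lemma}

\begin{proof}
Let $\vartheta=\beta/5$. For $J\subseteq\{1,\dots,n\}$ define, with $^+$ the Moore--Penrose inverse,
\[
M_J=\sum_{j\in J}x_jx_j^\top,\qquad v_j(J)=x_j^\top M_{J\cup\{j\}}^+x_j\in[0,1],\qquad V(J)=\sum_{j\le n}v_j(J).
\]
The number $v_j(J)$ depends only on $J\setminus\{j\}$, and $\sum_{j\in J}v_j(J)={\rm rank}\,M_J\le d$.

\emph{A fixed subset.} Let $S=\{j:v_j(J)>1/2\}$, so that $|S|\le2V(J)$. We have $F_j(u)=-1+\int_{-1}^1\one\{F_j(u)>r\}\,dr$, and each set $\{F_j>r\}$ has the form $(b,\infty)$ with $b\in[-\infty,\infty]$. By (T3),
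\[
\E\sup_\theta\vartheta\sum_{j\in S}\gamma_jF_j(\theta\cdot x_j)\le C\vartheta\sqrt{d|S|}\le Cd+\tfrac12\vartheta^2V(J).
\]
For $j\notin S$, Cauchy--Schwarz gives $(\theta\cdot x_j)^2\le v_j\{\theta^\top M_J\theta+(\theta\cdot x_j)^2\}$, hence $(\theta\cdot x_j)^2\le2v_j\,\theta^\top M_J\theta$ for all $\theta$. Thus $x_j$ lies in the range of $M_J$, and $x_j^\top M_J^+x_j\le2v_j$. By (T1),
\begin{align*}
\E\sup_\theta\Big\{\vartheta\sum_{j\notin S}\gamma_jF_j(\theta\cdot x_j)-\theta^\top M_J\theta\Big\}
&\le\E\sup_\theta\Big\{\vartheta\sum_{j\notin S}\gamma_j\,\theta\cdot x_j-\theta^\top M_J\theta\Big\}\\
&=\frac{\vartheta^2}4\sum_{j\notin S}x_j^\top M_J^+x_j\le\tfrac12\vartheta^2V(J).
\end{align*}
Add the two bounds and apply (T2), using $|F(\theta)|^2\le\rho(\theta)$. This gives $\E e^{Y_J}\le e^{Cd}$ for
\[
Y_J=\sup_\theta\big\{\vartheta\,\gamma\cdot F(\theta)-\tfrac12\vartheta^2\rho(\theta)-\theta^\top M_J\theta\big\}-\vartheta^2V(J).
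\]

\emph{A random subset.} Let $\Pi$ be the law of a set $J$ that contains each index independently with probability $\vartheta^2$. Fix $\theta$, let $I=\{j:|\theta\cdot x_j|\le1\}$, and let $\Pi_\theta$ be $\Pi$ conditioned on $J\subseteq I$. Since $n-|I|\le\rho(\theta)$,
\[
\Pi(J\subseteq I)\ge e^{-2\vartheta^2\rho(\theta)},\qquad
\E_{\Pi_\theta}\theta^\top M_J\theta\le\vartheta^2\rho(\theta).
\]
Under $\Pi_\theta$, the event $\{j\in J\}$ is independent of $v_j(J)$ and has probability $\vartheta^2$ for $j\in I$. Therefore
\[
\vartheta^2\,\E_{\Pi_\theta}V(J)\le\E_{\Pi_\theta}\sum_{j\in J}v_j(J)+\vartheta^2(n-|I|)\le d+\vartheta^2\rho(\theta).
\]
For every value of $\gamma$, Jensen's inequality now gives
\[
\log\E_\Pi e^{Y_J}\ge\log\Pi(J\subseteq I)+\E_{\Pi_\theta}Y_J\ge\vartheta\,\gamma\cdot F(\theta)-5\vartheta^2\rho(\theta)-d .
\]
The left side is free of $\theta$, and its expectation over $\gamma$ is at most $Cd$. Take the supremum over $\theta$, then the expectation, and divide by $\vartheta$.
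\end{proof}

A \emph{test system} is a triple $(a,q,w)$ of measurable functions on $\mathcal Z$ with $a>0$, $0\le q\le1/2$ and $|w|\le5$. With $0/0=0$, it defines
\[
\sigma_U=\frac{\ell_U}{a+\ell_U},\qquad f_U=\sigma_U-q,\qquad k_U=\frac{f_U^2}{\sigma_U+q}.
\]
As a function of $\sigma_U$, the quantity $k_U$ has derivative in $[-3,1]$. Moreover,
\begin{equation}\label{elem}
f_U^2\le\tfrac32k_U,\qquad \sigma_U\le3q+2k_U .
\end{equation}
The second inequality holds because $\sigma_U>3q$ implies $k_U\ge(\sigma_U-q)/2$.

\begin{lemma}[Width of the cone]\label{width}
For any points $z_1,\dots,z_n$, let $W(\beta)=\E\sup_{U\in\Cc}\sum_j\{\gamma_jf_U(z_j)-\beta k_U(z_j)\}$. For $0<\beta\le1$,
\[
W(\beta)\le Cd/\beta\qquad\text{and}\qquad W(\beta)\le Cm/\beta+2\beta\sum_jq(z_j).
\]
\end{lemma}

\begin{proof}
\emph{First bound.} Let $b_j=q(z_j)/(1-q(z_j))\in[0,1]$ and $u_j=\ell_U(z_j)/a(z_j)-b_j$. Then $u_j$ is a linear form in $(U,1)$, which ranges in a space of dimension $d+1$. We have $f_U(z_j)=F_j(u_j)$ for
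\[
F_j(u)=\frac{(b_j+u)_+}{1+(b_j+u)_+}-q(z_j),
\]
and these functions satisfy the hypotheses of Lemma~\ref{sat}. Also
\[
|f_U(z_j)|=\frac{|u_j|}{(1+b_j)(1+b_j+u_j)}\ge\tfrac16\min(|u_j|,1).
\]
By~\eqref{elem}, $k_U(z_j)\ge\min(u_j^2,1)/54$, and Lemma~\ref{sat} applies.

\emph{Second bound.} Let $F(u)=1-e^{-u^2/2}$ and $x_j=\phi(z_j)/\sqrt{a(z_j)}\in\R^m$. The function $F$ is the difference of $F\one_{\{u>0\}}$ and $-F\one_{\{u<0\}}$, which both satisfy the hypotheses of Lemma~\ref{sat}, and $F(u)\ge\frac13\min(u^2,1)$. Two applications of that lemma give
\begin{equation}\label{rankone}
\E\sup_{\xi\in\R^m}\sum_j(\gamma_j-\beta/4)F(\xi\cdot x_j)\le Cm/\beta .
\end{equation}
For $\xi\sim N(0,U)$, the variable $\xi\cdot x_j$ is centered Gaussian with variance $\ell_U(z_j)/a(z_j)$. Hence
\begin{equation}\label{mixture}
\sigma^0_U(z_j):=\E_\xi F(\xi\cdot x_j)=1-\big(1+\ell_U(z_j)/a(z_j)\big)^{-1/2}.
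\end{equation}
An average is at most a supremum, so~\eqref{rankone} holds with $\sigma_U^0(z_j)$ in place of $F(\xi\cdot x_j)$ and the supremum over $U$. Now $\sigma_U=1-(1-\sigma_U^0)^2$ is a $2$-Lipschitz function of $\sigma^0_U$, and $k_U\ge\frac12\sigma_U^0-\frac32q$ by~\eqref{elem}. The term $\sum_j\gamma_jq(z_j)$ has mean zero, so (T1) gives
\[
W(\beta)\le2\,\E\sup_U\sum_j(\gamma_j-\beta/4)\sigma_U^0(z_j)+\tfrac32\beta\sum_jq(z_j).\qedhere
\]
\end{proof}

For a random finite counting measure $\hat\eta$ with mean $\eta$, and a test system, put
\begin{equation}\label{Zdef}
Z=\sup_{U\in\Cc}\big\{(\hat\eta-\eta)(wf_U)-\tfrac14\eta k_U\big\}.
\end{equation}

\begin{lemma}[Uniform deviation]\label{dev}
Let $\hat\eta=\sum_b\hat\eta_b$ be a finite sum of independent counting measures, each of mass at most $K\ge1$. With $\Lambda=\min\{d,\ m+\sqrt{m\,\eta q/K}\}$,
\[
\E\exp\big(Z/(1400K)\big)\le e^{C\Lambda}.
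\]
In particular $\E Z\le CK\Lambda$, and $Z\le CK(\Lambda+x)$ with probability at least $1-e^{-x}$.
\end{lemma}

\begin{proof}
Let $\vartheta=1/(1400K)$ and $g_U=wf_U+k_U/8$. This is a $6$-Lipschitz function of $f_U$ that vanishes with $f_U$. For an independent copy $\hat\eta'=\sum_b\hat\eta_b'$, the expression in~\eqref{Zdef} is the conditional mean, given $\hat\eta$, of
\[
(\hat\eta-\hat\eta')g_U-\tfrac18(\hat\eta+\hat\eta')k_U .
\]
Apply Jensen's inequality, exchange $\hat\eta_b$ and $\hat\eta_b'$ according to independent signs $\epsilon_b$, and separate the two copies by convexity. This gives
\[
\E e^{\vartheta Z}\le\E\exp\Big(2\vartheta\sup_U\Big\{\sum_b\epsilon_b\,\hat\eta_bg_U-\tfrac18\hat\eta k_U\Big\}\Big).
\]
Realize $\epsilon_b$ as the sign of $\gamma_b$, so that $\epsilon_b=\sqrt{\pi/2}\,\E[\gamma_b\mid\epsilon_b]$. With $X_U=\sum_b\gamma_b\,\hat\eta_bg_U$, Jensen's inequality gives
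\begin{equation}\label{gauss}
\E e^{\vartheta Z}\le\E\exp\sup_U\big\{\sqrt{2\pi}\,\vartheta X_U-\tfrac14\vartheta\,\hat\eta k_U\big\}.
\end{equation}

Condition on the sample. Cauchy--Schwarz within each cluster and~\eqref{elem} give
\[
\Var(X_U-X_{U'})\le36K\,\hat\eta(f_U-f_{U'})^2,\qquad \Var X_U\le54K\,\hat\eta k_U .
\]
Half the variance of $\sqrt{2\pi}\,\vartheta X_U$ is therefore at most $\vartheta\,\hat\eta k_U/8$. By (T2) and then (T1), the conditional expectation on the right of~\eqref{gauss} is at most
\[
\exp\E_\gamma\sup_U\big\{\sqrt{2\pi}\,\vartheta X_U-\tfrac18\vartheta\,\hat\eta k_U\big\}\le\exp\big(16\vartheta\sqrt K\,W(\beta_0)\big),\qquad\beta_0=\frac1{128\sqrt K},
\]
where $W$ is formed at the points of $\hat\eta$.

The function $W$ is nonincreasing. By Lemma~\ref{width}, the exponent is at most $Cd$, and also at most $Cm/r+r\,\hat\eta q/K$ for every $r\in(0,1]$. The independent variables $\hat\eta_bq/K$ lie in $[0,1]$, so $\E\exp(r\hat\eta q/K)\le\exp(2r\,\eta q/K)$. Choose $r=\min\{1,\sqrt{mK/\eta q}\}$.
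\end{proof}

Let $\psi(u,v)=2(u-v)/(u+v)$. For the test system $(a,1/2,4)$,
\begin{equation}\label{events}
wf_U=\psi(\ell_U,a),\qquad k_U\le\tfrac18\psi(\ell_U,a)^2 .
\end{equation}
If $a$ is positive only $\nu$-a.e., we redefine it as $1$ elsewhere. Almost surely this changes nothing at the events.

\begin{lemma}[First-order inequality]\label{basic}
For every $U_0\in\Cc$, with $\ell_0=\ell_{U_0}$, and every function $a$ that is positive at the events,
\[
\hat\mu(\hat\ell-\ell_0)+\lambda\tr\big(G(\hat U-U_0)\big)\le\hat\nu\,\psi(\hat\ell,a)+\hat\nu\,\chi(\ell_0/a).
\]
\end{lemma}

\begin{proof}
The derivative of~\eqref{fit} at $\hat U$ in the direction $U_0-\hat U$ is nonnegative. So the left side is at most $\hat\nu(1-\ell_0/\hat\ell)$, with the sum over the retained events. At such an event put $r=a/\hat\ell$ and $u=\ell_0/a$. Then
\[
1-\frac{\ell_0}{\hat\ell}-\psi(\hat\ell,a)=3+u-u(1+r)-\frac4{1+r}\le3+u-4\sqrt u=\chi(u).
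\]
A dropped event contributes $\psi(0,a)+\chi(0)=1\ge0$ to the sum on the right.
\end{proof}

\subsection{Proofs for independent clusters}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{A bounded contrast.} For $u\ge0$ and $0\le v\le\omega$ define
\[
\tau(u,v)=(u-v)\frac{2\omega+v}{2\omega+u}=u-v-\frac{(u-v)^2}{2\omega+u}
\]
and, with $v\psi(u,v)=0$ when $v=0$,
\[
\Gamma(u,v)=\tau(u,v)-v\psi(u,v)=\frac{(2\omega-v)(u-v)^2}{(u+v)(u+2\omega)}\ge\frac{\omega(u-v)^2}{(u+v)(u+2\omega)} .
\]
The function $\Gamma$ is bounded, and it increases in $u$ on $u\ge v$. For $u\le\omega$ it is at least $(u-v)^2/(3(u+v))$. Together with $v(u+2\omega)\le2\omega(u+v)$, these facts give
\begin{equation}\label{drift}
\big(\sqrt{\min(u,\omega)}-\sqrt v\big)^2\le3\Gamma(u,v),\qquad v\,\psi(u,v)^2\le8\Gamma(u,v).
\end{equation}
Write $\hat\tau=\tau(\hat\ell,\bar p)$, $\hat\psi=\psi(\hat\ell,\bar p)$ and $D=\mu\Gamma(\hat\ell,\bar p)=\mu\hat\tau-\nu\hat\psi$. Since $\hat\tau\le\hat\ell-\bar p$, Lemma~\ref{basic} with $a=\bar p$ gives $\hat\mu\hat\tau-\hat\nu\hat\psi\le\mathcal A(U_0)$. Hence
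\begin{equation}\label{split}
D\le\mathcal A(U_0)+(\hat\nu-\nu)\hat\psi+(\mu-\hat\mu)\hat\tau .
\end{equation}

\emph{The events.} Use the system $(\bar p,1/2,4)$ with $\hat\eta=T\hat\nu$ and $K=\kappa$, and put $Z_1=Z/T$. By~\eqref{events} and~\eqref{drift},
\[
(\hat\nu-\nu)\hat\psi\le Z_1+D/4 .
\]

\emph{The items.} Use the system
\[
a=2\omega,\qquad q=\frac{\bar p}{2\omega+\bar p},\qquad w=-\tfrac12(2+\bar p/\omega)^2,
\]
with $\hat\eta=T\hat\mu$ and $K=\kappa/\omega$, and put $Z_2=\omega Z/T$. With $u=\ell_U$ and $v=\bar p$,
\[
f_U=\frac{2\omega(u-v)}{(2\omega+u)(2\omega+v)},\qquad
\sigma_U+q\ge\frac{2\omega(u+v)}{(2\omega+u)(2\omega+v)} .
\]
It follows that $\omega wf_U=-\tau(u,v)$ and $\omega k_U\le\Gamma(u,v)$. Therefore
\[
(\mu-\hat\mu)\hat\tau\le Z_2+D/4 .
\]

\ref{m1} and~\ref{m2}: Inserting the two bounds in~\eqref{split} and using~\eqref{drift}, we obtain, whatever the dependence in the sample,
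\begin{equation}\label{master}
h^2(\hat p,\bar p)\le3D\le6\{\mathcal A(U_0)+Z_1+Z_2\}.
\end{equation}
In both systems $\eta q/K\le N/2$. Lemma~\ref{dev} gives $\E Z_i\le C\varepsilon$, and $Z_i\le C\varepsilon(x)$ with probability at least $1-e^{-x}/2$. The factor $1/2$ is absorbed because $\varepsilon\ge\kappa/T$. This proves~\ref{m2}.

For~\ref{m1} we may assume $h^2(\ell_0,\bar p)<\infty$, so that $\mu\ell_0<\infty$. Since $\chi(u)=1-u+2(1-\sqrt u)^2$,
\begin{equation}\label{meanA}
\E\mathcal A(U_0)-\lambda\tr(GU_0)=\int_{\{\bar p=0\}}\ell_0\,d\mu+2\int_{\{\bar p>0\}}\big(\sqrt{\ell_0}-\sqrt{\bar p}\big)^2d\mu\le2h^2(\ell_0,\bar p).
\end{equation}

\ref{m3}: Finiteness of the risk gives $\ell_\star>0$ $\nu$-a.e. Let $g=\ell_U/\ell_\star$. As $r\downarrow0$, the quotient $r^{-1}\log(1+r(g-1))$ increases to $g-1$, and it is bounded below for $r\le1/2$. Minimality of $U_\star$ and monotone convergence give
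\begin{equation}\label{popfoc}
\nu(g-1)\le\langle\Sigma+\lambda G,U-U_\star\rangle\qquad\text{for all }U\in\Cc .
\end{equation}
Now let $U=\hat U$ and $\hat\psi=\psi(\hat\ell,\ell_\star)$. Then $g-1-\hat\psi=(g-1)^2/(g+1)$, whose $\nu$-integral is $\Delta(\hat U)$. Lemma~\ref{basic} with $U_0=U_\star$ and $a=\ell_\star$ gives $\langle\hat\Sigma+\lambda G,\hat U-U_\star\rangle\le\hat\nu\hat\psi$. Combining this with~\eqref{popfoc},
\[
\Delta(\hat U)\le\langle\Sigma-\hat\Sigma,\hat U-U_\star\rangle+(\hat\nu-\nu)\hat\psi .
\]
Use the system $(\ell_\star,1/2,4)$ with $\hat\eta=T\hat\nu$, and put $Z_3=Z/T$. By~\eqref{events}, $\nu k_{\hat U}\le\Delta(\hat U)/2$. Hence
\begin{equation}\label{master2}
\tfrac78\Delta(\hat U)\le\langle\Sigma-\hat\Sigma,\hat U-U_\star\rangle+Z_3,
\end{equation}
and Lemma~\ref{dev} bounds $Z_3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cortarget}]
\ref{c1}: The first-order conditions in the direction of the zero matrix give $\langle\hat\Sigma+\lambda G,\hat U\rangle\le\hat\nu1$ and $\langle\Sigma+\lambda G,U_\star\rangle\le s$. The Gram term is at most $\iota\langle\Sigma+\lambda G,\hat U+U_\star\rangle$, and $\Sigma+\lambda G\preceq2(\hat\Sigma+\lambda G)$.

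\ref{c2}: Let $r=\|\hat U-U_\star\|_F$. Since $|\hat\ell/\ell_\star-1|\le Lr$ $\nu$-a.e., \eqref{target} gives
\[
\frac78\,\frac{\alpha r^2}{2+Lr}\le\|\hat\Sigma-\Sigma\|_F\,r+\zeta .
\]
If $Lr>1$, the left side is at least $7\alpha r/(24L)$ and the right side at most $\alpha r/(4L)$, which is impossible. So the left side is at least $7\alpha r^2/24$, and solving for $r$ gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cordens}]
Let $\hat\nu$ be the empirical law and $\nu=p\,\mu$. The proof of Lemma~\ref{basic}, without the linear terms, gives $0\le\hat\nu\psi(\hat\ell,p)+\hat\nu\chi(\ell_0/p)$. Since $\hat\ell$ and $p$ are densities,
\[
D:=-\nu\psi(\hat\ell,p)=\mu\frac{(\hat\ell-p)^2}{\hat\ell+p}\ge h^2(\hat\ell,p).
\]
For the system $(p,1/2,4)$, \eqref{events} gives $\nu k_{\hat U}\le D/2$. With $\hat\eta=n\hat\nu$ and $K=1$, we obtain $\frac78D\le\hat\nu\chi(\ell_0/p)+Z/n$. As in~\eqref{meanA}, $\nu\chi(\ell_0/p)\le2h^2(\ell_0,p)$. Apply Lemma~\ref{dev}, and use $h^2\le2$ when $n<m$.
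\end{proof}

\subsection{Proofs for dependent periods}

\begin{proof}[Proof of Theorem~\ref{serial}]
Inequalities~\eqref{master}, \eqref{meanA} and~\eqref{master2} do not use independence. It remains to bound the variable $Z$ of~\eqref{Zdef} when $\hat\eta=\sum_{t<T}\hat\eta_t$ is a stationary sum, whose terms have mass at most $K$ in parts~\ref{s1} and~\ref{s2}.

\ref{s1}: Cut time into consecutive blocks of length at most $b$, all but the last of length $b$. Then $Z$ is at most the sum of the corresponding variables for the odd and the even blocks. By (T4), each of these agrees, outside an event of probability at most $(T/b)\beta_{\rm mix}(b)$, with a variable covered by Lemma~\ref{dev} with $bK$ in place of $K$. For the expectation, use the deterministic bound $|Z|\le CKT$, which also holds for the coupled variables, on the exceptional event.

\ref{s2}: Constants may depend on $c_0$. For a function $|g|\le5$ let $X_t=(\hat\eta_tg-\E\hat\eta_tg)/K$. Then $|X_t|\le10$ and $\Var X_t\le\eta g^2/(KT)$. Bound the covariances by the variance up to lag $C\log T$, and by $400\,\alpha_{\rm mix}(k)$ beyond it. This gives $Tv^2\le C(\eta g^2\log T/K+1)$. By (T5), for $0<\beta\le1$ and with probability at least $1-e^{-x}$,
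\begin{equation}\label{bern}
|(\hat\eta-\eta)g|\le\beta\,\eta g^2+CK(1+x)\log^2T/\beta .
\end{equation}

Let $\mathcal G$ be a class of $[0,1]$-valued functions covered by $e^{\mathsf H}$ brackets $[l,u]$, with $\mathsf H\ge1$, $0\le l\le u\le1$ and $\eta(u-l)\le K$. Let $q_0$ be either $q$ or $0$. For $g\in[l,u]$,
\[
(\hat\eta-\eta)\big(w(g-q_0)\big)\le(\hat\eta-\eta)\big(w(l-q_0)\big)+5(\hat\eta+\eta)(u-l),
\]
and $\eta(l-q_0)^2\le2\eta(g-q_0)^2+2K$. Apply~\eqref{bern} to all the functions $w(l-q_0)$ and $u-l$, and rescale $\beta$. With probability at least $1-e^{-x}$,
\begin{equation}\label{brack}
(\hat\eta-\eta)\big(w(g-q_0)\big)\le\beta\,\eta(g-q_0)^2+CK(\mathsf H+x)\log^2T/\beta\quad\text{for all }g\in\mathcal G .
\end{equation}

First take $\mathcal G=\{\sigma_U:U\in\Cc\}$. We have
\[
\sigma_U(z)=\int_0^1\one\{\ell_U(z)/a(z)>r/(1-r)\}\,dr .
\]
The set of pairs $(z,r)$ in the indicator is the preimage of a halfspace of $\R^{d+1}$ under a map that does not depend on $U$. Apply (T6) with $\epsilon=1/T$ to the image of the product of $\eta/\eta1$ and the uniform law, and integrate the brackets over $r$. Since $\eta1\le KT$, this gives $\mathsf H\le Cd\log(mT)$. With $q_0=q$ and $\beta=1/6$, \eqref{brack} and~\eqref{elem} yield $Z\le CK'(d+x)$, where $K'=K\log^3(mT)$.

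Next take the functions
\[
g_{\xi,\xi'}=1-\{1-F(\xi\cdot\phi/\sqrt a)\}\{1-F(\xi'\cdot\phi/\sqrt a)\},\qquad\xi,\xi'\in\R^m,
\]
with $F(u)=1-e^{-u^2/2}$. For $r_*=\sqrt{-2\log(1-r)}$ we have $F(u)=\int_0^1(\one\{u>r_*\}+\one\{-u>r_*\})\,dr$. The function $g_{\xi,\xi'}$ is nondecreasing and $1$-Lipschitz in each of its two values of $F$. Four halfspace brackets with $\epsilon=1/(4T)$ therefore give a bracket for it, and $\mathsf H\le Cm\log(mT)$.

By~\eqref{mixture}, $\sigma_U$ is the mean of $g_{\xi,\xi'}$ over independent $\xi,\xi'\sim N(0,U)$. Average~\eqref{brack} with $q_0=0$, using $g^2\le g$, and apply~\eqref{bern} to $wq$. For $\beta\le1/8$, \eqref{elem} then gives
\[
Z\le C\beta\,\eta q+CK'(m+x)/\beta .
\]
Optimize over $\beta$ and use the smaller of the two bounds. With probability at least $1-e^{-x}$,
\[
Z\le CK'\min\big\{d+x,\ m+x+\sqrt{(m+x)\,\eta q/K'}\big\}.
\]
The right side is at most $1+x$ times its value at $x=0$, so integration gives the bound on the expectation.

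\ref{s3}: The construction above gives finitely many brackets of any prescribed width for $\{\sigma_U\}$ under the finite measure $\eta/T$, which does not depend on $T$. Birkhoff's theorem yields $\sup_U|(\hat\eta-\eta)(wf_U)|/T\to0$ almost surely. It also yields $\mathcal A(U_0)\to\E\mathcal A(U_0)$ whenever $\mu\ell_0<\infty$. Apply~\eqref{master} along a minimizing sequence of matrices $U_0$. For the last claim, $\hat\Sigma\to\Sigma$ and the range of $\hat\Sigma$ lies in that of $\Sigma$, almost surely. So we may take $\iota\to0$ in the proof of Corollary~\ref{cortarget}\ref{c1} and use~\eqref{master2}.
\end{proof}

\subsection{Proof of the lower bounds}

\begin{proof}[Proof of Theorem~\ref{lower}]
We first consider $n$ i.i.d.\ items with event rate $\varrho\le1/2$, and put $N=n\varrho$. Let
\[
k=\max\big\{1,\lfloor\min(m/2,\sqrt{N/m})\rfloor\big\},\qquad J=\lfloor m/(2k)\rfloor,\qquad D=Jk^2\ge mk/4 .
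\]

\emph{The family.} Form $J$ disjoint groups of $2k$ coordinates. A covariate picks a group $j$ uniformly, carries independent uniform signs $(u,u')\in\{\pm1\}^k\times\{\pm1\}^k$ there, and is zero elsewhere. Call its law $P$.

A uniform $k\times k$ sign matrix has expected operator norm at most $C\sqrt k$ (Vershynin, 2018, Section~4.4). By Markov's inequality, its norm is at most $C_1\sqrt k$ with probability at least $e^{-1/16}$, for an absolute constant $C_1$. Let $A=(A_1,\dots,A_J)$ be uniform on the $J$-tuples of such matrices, and set
\[
\delta^2=\min\Big\{\frac1{4C_1^2k},\ \frac D{32N}\Big\}.
\]
Let $U_A$ be block diagonal, zero outside the groups, with blocks
\[
\frac\varrho{2k}\begin{pmatrix}I_k&\delta A_j\\ \delta A_j^\top&I_k\end{pmatrix}\succeq0 .
\]
The event probability is $p_A=\ell_{U_A}=\varrho(1+\delta\,u^\top A_ju'/k)$. It lies in $[\varrho/2,3\varrho/2]$ and has $P$-mean $\varrho$.

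\emph{Information.} The Kullback--Leibler divergence of one item from the model with constant probability $\varrho$ is at most $P(p_A-\varrho)^2/(\varrho(1-\varrho))\le2\varrho\delta^2$. The mutual information $\mathsf I$ between $A$ and the data is therefore at most $2N\delta^2\le D/16$. For any estimate $\tilde A\in\{\pm1\}^D$, the Donsker--Varadhan inequality gives
\[
\tfrac12\E\langle\tilde A,A\rangle\le\mathsf I+\log\max_{B\in\{\pm1\}^D}\E e^{\langle B,A\rangle/2}\le\frac D{16}+\frac D8+\frac J{16}\le\frac D4 .
\]
So $\tilde A$ has at least $D/4$ wrong signs on average.

\emph{Risk.} Projecting $\tilde p$ onto $[\varrho/2,3\varrho/2]$ does not increase its Hellinger error, so assume that it takes values there. The $D$ functions $\sqrt J\,\one\{\text{group }j\}\,u_ru'_{r'}$ are orthonormal in $L^2(P)$. The coefficients of $p_A$ on them are the entries of $\varrho\delta A/\sqrt D$. Take for $\tilde A$ the signs of the coefficients of $\tilde p$. Bessel's inequality gives $\E P(\tilde p-p_A)^2\ge\varrho^2\delta^2/4$, and hence
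\begin{equation}\label{peritem}
\E\,P\big(\sqrt{\tilde p}-\sqrt{p_A}\big)^2\ge\frac{\varrho\delta^2}{24}\ge c\varrho\min\Big\{\frac1k,\frac{mk}N\Big\}\ge c\varrho\min\Big\{\frac{m^2}N,\sqrt{\frac mN},1\Big\}.
\end{equation}
The data entered only through the bound $\mathsf I\le2N\delta^2$.

\ref{l1}: Let each period consist of $\bar n/\kappa$ independent items, each repeated $\kappa$ times, and take $\varrho=s/\bar n$. Then $n\varrho=sT/\kappa$ and $\mu=\bar nP$, so~\eqref{peritem} is the claim.

\ref{l2}: Take $\varrho=1/2$, $N=\sqrt T\ge m^3$ and $b=\lceil\frac18\log T\rceil$. At each integer time, independently with probability $T^{-1/2}$, draw a fresh item. Period $t$ contains a copy of the latest item drawn in $(t-b,t]$, or $(z,y)=(0,0)$ if there is none. The sequence is stationary with $\bar p=\ell_{U_A}$, and $\beta_{\rm mix}(k)=0$ for $k\ge b$.

For $k<b$, resample all draws at times up to $0$. This makes the periods after time $0$ independent of the past. It leaves them unchanged unless one of the two versions has a draw in $(-b,0]$. Thus $\beta_{\rm mix}(k)\le2bT^{-1/2}\le e^{-b}\le e^{-k}$ for large $T$.

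The sample is a function of the draws at no more than $2T$ times. Their expected number is at most $2\sqrt T$, so $\mathsf I\le2N\delta^2$ and~\eqref{peritem} holds. Finally $\mu\ge\frac12bT^{-1/2}P$ for large $T$. The risk is therefore at least $c\,bT^{-1/2}m^2/\sqrt T\ge c\,m^2\log T/T$.
\end{proof}

\section*{References}
\begin{small}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Adler, R.~J. and Taylor, J.~E. (2007). \emph{Random Fields and Geometry}. Springer.
\item Baraud, Y. and Birg\'e, L. (2018). Rho-estimators revisited: General theory and applications. \emph{Annals of Statistics} 46.
\item Baraud, Y. and Chen, J. (2020). Robust estimation of a regression function in exponential families. arXiv:2011.01657.
\item Berbee, H.~C.~P. (1979). \emph{Random Walks with Stationary Increments and Renewal Theory}. Mathematisch Centrum, Amsterdam.
\item Bobkov, S.~G. and G\"otze, F. (1999). Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. \emph{Journal of Functional Analysis} 163.
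\item Braverman, M., Kol, G., Moran, S. and Saxena, R.~R. (2019). Convex set disjointness, distributed learning of halfspaces, and LP feasibility. arXiv:1909.03547.
\item Catoni, O. (2007). \emph{PAC-Bayesian Supervised Classification}. IMS Lecture Notes 56.
\item Cohen, M.~B., Lee, Y.~T., Musco, C., Musco, C., Peng, R. and Sidford, A. (2015). Uniform sampling for matrix approximation. \emph{ITCS}.
\item Compton, S., Lugosi, G., Mourtada, J., Qian, J. and Zhivotovskiy, N. (2026). Ratio covers of convex sets and optimal mixture density estimation. arXiv:2602.16142.
\item Dutta, K., Ghosh, A. and Moran, S. (2021). Uniform brackets, containers, and combinatorial Macbeath regions. arXiv:2111.10048.
\item Goemans, M.~X. and Williamson, D.~P. (1995). Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. \emph{Journal of the ACM} 42.
\item Haah, J., Harrow, A.~W., Ji, Z., Wu, X. and Yu, N. (2017). Sample-optimal tomography of quantum states. \emph{IEEE Transactions on Information Theory} 63.
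\item Haghtalab, N., Roughgarden, T. and Shetty, A. (2020). Smoothed analysis of online and differentially private learning. arXiv:2006.10129.
\item Liang, T., Rakhlin, A. and Sridharan, K. (2015). Learning with square loss: Localization through offset Rademacher complexity. \emph{COLT}.
\item Lin, C.-M., Hsu, Y.-M. and Li, Y.-H. (2021). Maximum-likelihood quantum state tomography by Soft-Bayes. arXiv:2012.15498.
\item Marteau-Ferey, U., Bach, F. and Rudi, A. (2020). Non-parametric models for non-negative functions. \emph{NeurIPS} 33.
\item Merlev\`ede, F., Peligrad, M. and Rio, E. (2009). Bernstein inequality and moderate deviations under strong mixing conditions. \emph{High Dimensional Probability V}, 273--292.
\item Schneider, P. (2026). Covariate-indexed inclusion probabilities on unbalanced panels. arXiv:2611.22730.
\item Tseng, W.-F., Chen, K.-C., Xiao, Z.-H. and Li, Y.-H. (2023). Online learning quantum states with the logarithmic loss via VB-FTRL. arXiv:2311.04237.
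\item Tsybakov, A.~B. (2003). Optimal rates of aggregation. \emph{COLT}.
\item van de Geer, S. (1993). Hellinger-consistency of certain nonparametric maximum likelihood estimators. \emph{Annals of Statistics} 21.
\item Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
\item Vitale, R.~A. (1996). The Wills functional and Gaussian processes. \emph{Annals of Probability} 24.
\end{list}
\end{small}

\end{document}
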